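\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Degenerate dispersion laws and collision invariants\\ of wave systems in three and more dimensions\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We solve the Zakharov--Schulman problem of describing the dispersion laws with additional collision invariants
for all laws that are genuinely three- or higher-dimensional, and in every dimension for processes of four or more waves.
The interacting waves may belong to different anisotropic branches, and the proof is an adaptation of furcate splitting.
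Processes of five or more dispersive waves are never degenerate.
Degenerate four-wave processes are one-dimensional and come from plane quartic curves.
A degenerate three-wave process either belongs to one of two explicit families or reduces to a planar process.
In particular, no dispersion law whose Hessian has rank at least three is degenerate.
We extend the last assertion to measurable invariants and deduce the Rayleigh--Jeans form of equilibria
of three-wave kinetic equations, including the three-phonon Boltzmann equation.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Weakly nonlinear dispersive waves exchange energy through resonances.
This mechanism underlies the kinetic description of inertial and internal waves, of plasma turbulence
and of heat transport in crystals \cite{naza11,spoh06a,zakh92}.
For waves with dispersion law $\omega(k)$, $k\in\R^d$, the simplest resonance is the decay
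\begin{gather}\label{eq:Decay}
k=k_1+k_2,\quad \omega(k)=\omega(k_1)+\omega(k_2).
\end{gather}
A function $f$ with $f(k)=f(k_1)+f(k_2)$ on the set~\eqref{eq:Decay} is called a collision invariant.
Such functions give both the linear conservation laws and the thermodynamic equilibria of the corresponding kinetic equation.
The frequency and the components of~$k$ are always invariants.

In 1980, Zakharov and Schulman~\cite{zakh80} called a dispersion law \emph{degenerative}, or degenerate,
if it admits a further invariant, and raised the problem of finding all such laws.
Their motivation was integrability.
An extra integral of a Hamiltonian wave system with a quadratic leading part
forces the resonant amplitudes to vanish unless the dispersion law is degenerate~\cite{zakh88}.
They constructed a family of degenerate planar laws that contains the law of the first Kadomtsev--Petviashvili equation,
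and they obtained nondegeneracy statements in special situations.
The law of Rossby waves was later found to be degenerate as well \cite{balk91b,balk91a}.

Balk and Ferapontov related the problem to web geometry.
They described the degenerate four-wave interactions for $d=1$~\cite{balk93}
and studied three-wave interactions for $d=2$ \cite{balk94,balk98},
where the relevant webs are those of Blaschke and Walberer~\cite{blas34}.
In higher dimensions, the closest results that we know are due to Spohn~\cite{spoh06b} and to Breden and Desvillettes~\cite{bred20}.
Both papers determine the nonsmooth invariants of the scattering $2\leftrightarrow2$ within a single branch.
The second one also treats the decay~\eqref{eq:Decay}, under hypotheses that include the differentiability of~$\omega$ at $k=0$
and thus exclude, e.g., inertial and internal waves.
The analogous question for three-phonon collisions is discussed in~\cite{spoh06a}.
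To our knowledge, it has remained unknown which degenerate laws exist for $d\geqslant3$.

We consider a general process of $N\geqslant3$ waves,
\begin{gather}\label{eq:Resonance}
k_1+\dots+k_N=0,\quad \omega_1(k_1)+\dots+\omega_N(k_N)=0,\quad k_i\in\R^d,
\end{gather}
and look for all tuples $f=(f_1,\dots,f_N)$ that satisfy the equation
\begin{gather}\label{eq:Invariant}
f_1(k_1)+\dots+f_N(k_N)=0
\end{gather}
on an arbitrarily small piece of the set~\eqref{eq:Resonance}.
An outgoing wave is included by replacing $\omega(k)$ and $f(k)$ with $-\omega(-k)$ and $-f(-k)$.
We find all degenerate processes, for all~$d$ and~$N$, apart from three-wave processes that reduce to the plane.
We do not give a complete list of the latter; see Remark~\ref{rem:Planar}.

The approach is modeled on the method of furcate splitting~\cite{niki01}
in the form used by Bihlo and Popovych~\cite{bihl20} for conservation laws of the shallow water equations.
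They freeze a variable in a classifying equation to obtain equations of a fixed template form with constant coefficients.
The classification then branches according to the number of independent equations,
and compatibility is expressed as the closure of associated vector fields under the Lie bracket.
We take the same three steps.
Since the wave vectors are tied by~\eqref{eq:Resonance}, we count functionally independent coefficients instead of linearly independent equations,
and an involutive distribution replaces the Lie algebra.
The coefficients define an analogue of the Poincar\'e map of web geometry~\cite{pere15},
and our count resembles the counts for contact loci in projective geometry.

Section~\ref{sec:Setting} fixes the setting.
The classification is stated in Section~\ref{sec:Result}.
In Section~\ref{sec:Proof} we reduce its proof to four branches, which are integrated in Appendix~\ref{sec:Details}.
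Section~\ref{sec:Measurable} deals with measurable invariants and equilibrium spectra,
and Section~\ref{sec:Conclusion} indicates what remains open.

\section{Resonance manifolds and equivalence transformations}\label{sec:Setting}

Each $\omega_i$ is a real $C^\infty$ function on an open subset of~$\R^d$, $d\geqslant1$.
We denote by $v_i=\nabla\omega_i(k_i)$ the group velocity and by $\Omega_i$ the Hessian of~$\omega_i$ at~$k_i$.
Symmetric matrices are identified with bilinear forms.
All waves are assumed to be \emph{dispersive}, which means that no~$\omega_i$ is affine on an open set.

A solution of~\eqref{eq:Resonance} is called \emph{regular} if $v_1,\dots,v_N$ are pairwise distinct.
The regular solutions form a manifold of dimension $(N-1)d-1$.
Throughout the paper, $M$ is a connected open subset of this manifold, and $\pi_i\colon M\to\R^d$ is the projection to~$k_i$.
Thus,
\[
TM=\big\{(\kappa_1,\dots,\kappa_N)\mid\textstyle\sum_i\kappa_i=0,\ \sum_iv_i\cdot\kappa_i=0\big\}.
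\]
Regularity is a mild condition.
Where $\rank\Omega_i\geqslant2$, the equation $v_i=v_j$ confines a point of the space $\sum_lk_l=0$ to a submanifold of codimension two,
which is negligible in a resonance hypersurface.
Resonance sets on which two velocities coincide identically, like the collinear resonances of $\omega=|k|$, are not considered.

\begin{lemma}\label{lem:Conormal}
A form $\sum_i\eta_i\cdot\dd k_i$ vanishes on a tangent space of~$M$ if and only if
$\eta_i=\lambda v_i+\mu$ for all~$i$ with some $\lambda\in\R$ and $\mu\in\R^d$, which are then unique.
Each $\pi_i$ is a submersion. If $N\geqslant4$, then so is each pair $(\pi_i,\pi_j)$, $i\ne j$.
\end{lemma}

\begin{proof}
The representation of $\eta_i$ follows from the above description of~$TM$.
If two of the $\eta_i$ vanish, then $\lambda=0$ and $\mu=0$ by regularity. This gives the other assertions.
\end{proof}

An \emph{invariant} on~$M$ is a tuple of functions $f_i\colon\pi_i(M)\to\R$ that satisfies~\eqref{eq:Invariant} on~$M$.
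Outside Section~\ref{sec:Measurable}, invariants are smooth. The invariants
\begin{gather}\label{eq:Classical}
f_i(k)=\lambda\omega_i(k)+\mu\cdot k+c_i,\quad c_1+\dots+c_N=0,
\end{gather}
with constant $\lambda$, $\mu$ and~$c_i$ are called \emph{classical}.
They correspond to energy, momentum and the Manley--Rowe relations.
All other invariants are \emph{additional}, and the process is \emph{degenerate} on~$M$ if it has an additional invariant there.

The classification is carried out up to permutations of the waves and the transformations
\[
\tilde k_i=Ak_i+a_i,\quad \tilde\omega_i=c\,\omega_i+\gamma\cdot k_i+b_i,\quad \textstyle\sum_ia_i=0,\quad \sum_ib_i=0,
\]
with constant parameters, where $A\in{\rm GL}(d,\R)$ and $c\ne0$.
These equivalences preserve regularity, degeneracy and the ranks of the Hessians.

\section{Classifying equation and classification result}\label{sec:Result}

Let $f$ be an invariant on~$M$.
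Differentiating~\eqref{eq:Invariant} and using Lemma~\ref{lem:Conormal}, we obtain the classifying equation
\begin{gather}\label{eq:Classifying}
\nabla f_i(k_i)=\lambda\nabla\omega_i(k_i)+\mu,\quad i=1,\dots,N,
\end{gather}
where $\xi:=(\mu,\lambda)$ is a smooth map from~$M$ to~$\R^{d+1}$.
The invariant is classical if and only if $\xi$ is constant.

\begin{theorem}\label{thm:Main}
Suppose that the process~\eqref{eq:Resonance} has an additional invariant on~$M$.
Then near each point of an open dense subset of the nonempty set $\{\dd\xi\ne0\}$, the process is equivalent to one from the following list.
Conversely, each of the listed processes is locally degenerate.
\end{theorem}

\begin{enumerate}\itemsep=1ex
\item\label{Case1}
$N=3$, and the graphs of the three laws are ruled by parallel $(d-1)$-planes,
\[
\omega_i(k)=\gamma(s_i)\cdot k+\beta_i(s_i),\quad\mbox{where $s_i=s_i(k)$ solves}\quad n(s_i)\cdot k=\alpha_i(s_i).
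\]
Here $n\ne0$ and $\gamma$ are $\R^d$-valued functions of one variable, $\alpha_i$ and $\beta_i$ are scalar ones,
$\sum_i\alpha_i=\sum_i\beta_i=0$ and $n'\cdot k\ne\alpha_i'$.
The resonances are given by $s_1=s_2=s_3$.
For any functions $\delta$ and $\varphi_i$ with $\sum_i\varphi_i=0$, the tuple $f_i=\delta(s_i)\cdot k+\varphi_i(s_i)$ is an invariant.

\item\label{Case2}
$N=3$, $k=(p,q)\in\R\times\R^{d-1}$, the laws $\omega_1$ and $\omega_2$ depend only on~$p$, and $\omega_3$ is arbitrary.
On~$M$, the components $p_1$ and~$p_2$ are functions of~$k_3$.
For any functions $\varphi_1$ and~$\varphi_2$, the tuple
$\big(\varphi_1(p_1),\,\varphi_2(p_2),\,-\varphi_1(p_1(k_3))-\varphi_2(p_2(k_3))\big)$ is an invariant.

\item\label{Case3}
$N=3$, $k=(p,q)\in\R^2\times\R^{d-2}$, and the laws $\omega_i$ depend only on~$p$
and define a degenerate planar process with noncollinear points $v_1$, $v_2$ and~$v_3$.

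\item\label{Case4}
$N=4$, $k=(p,q)\in\R\times\R^{d-1}$, and the laws $\omega_i$ depend only on~$p$.
There are a real quartic curve $P(v,w)=0$ and a line $w=\lambda_0v+\mu_0$ that meets it at four distinct real points, at which $P_w\ne0$.
The $i$th wave is parameterized by the arc through the $i$th point,
\[
\dd p=\frac{\dd v}{P_w},\quad \dd\omega_i=\frac{v\,\dd v}{P_w}.
\]
The resonances correspond to collinear quadruples of points, and an additional invariant is given by $\dd f_i=w\,\dd v/P_w$.
\end{enumerate}

For $d=1$, Case~\ref{Case4} is known.
It amounts to Lie's theorem on surfaces of double translation; see \cite{balk93,grif76}.

In Case~\ref{Case1}, each form $\Omega_i$ vanishes on a hyperplane, and hence $\rank\Omega_i\leqslant2$.
The bounds on the ranks in the other cases are evident, and we obtain the following test.

\begin{corollary}\label{cor:Rank}
All invariants on~$M$ are classical if one of the following conditions holds on a dense subset of~$M$:
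\begin{itemize}\itemsep=0ex
\item $N\geqslant5$;
\item $N=4$ and $\rank\Omega_i\geqslant2$ for some~$i$;
\item $N=3$, $\rank\Omega_i\geqslant3$ for some~$i$ and $\rank\Omega_j\geqslant2$ for some $j\ne i$.
\end{itemize}
\end{corollary}

The original problem concerns a single law, so that $\omega_i(k)=\pm\omega(\pm k)$ with equal signs.
In Cases~\ref{Case2}--\ref{Case4}, the gradient of such a law maps an open set into an affine plane.
For an analytic law, the same is then true for its whole domain.

\begin{corollary}\label{cor:Single}
Let $\omega$ be real-analytic on a connected domain, and let the range of $\nabla\omega$ lie in no two-dimensional affine plane.
Then every degenerate process for~$\omega$ involves three waves and is locally of the ruled form described in Case~\ref{Case1}.
If the Hessian of~$\omega$ has rank at least three at one point, then no process for~$\omega$ is degenerate.
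\end{corollary}

\begin{remark}
The bound on the rank is sharp, even for genuinely three-dimensional laws.
Let $k=(x,y,z)$ and $\omega=xy/z$. The gradient of~$\omega$ fills a quadric surface.
This law belongs to Case~\ref{Case1} with $s=y/z$, $n=(0,1,-s)$, $\gamma=(s,0,0)$ and $\alpha_i=\beta_i=0$.
Every function $f=\delta(y/z)\cdot k$ is additive on the decays with $y_1/z_1=y_2/z_2$.
\end{remark}

\begin{remark}\label{rem:Examples}
With $r=\sqrt{x^2+y^2}$, the laws $\omega=z/|k|$ of inertial waves and $\omega=r/|k|$ of internal gravity waves
have the Hessian determinants $zr^2/|k|^9$ and $-z^4/(r|k|^9)$, respectively.
Therefore, in three dimensions these waves have no counterpart of the additional invariant of Rossby waves,
even on a small piece of the resonance manifold.
\end{remark}

\begin{remark}\label{rem:Planar}
Case~\ref{Case3} is a reduction to $d=2$ rather than a normal form.
For $d=2$, the fibers of the maps $\pi_i$ form a web of three families of curves in the three-dimensional manifold~$M$.
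If two of the families span an integrable plane field, then there are infinitely many independent invariants; cf.~\cite{balk94}.
If no two do, then there are at most two independent additional invariants,
and the webs that attain this bound come from cubic hypersurfaces in the four-dimensional projective space \cite{balk98,blas34}.
These facts are not used below.
\end{remark}

\section{Proof of the classification}\label{sec:Proof}

The converse assertion is immediate in Cases~\ref{Case1}--\ref{Case3}.
In Case~\ref{Case1}, the equations $\sum_ik_i=0$ and $s_1=s_2$ locally imply $s_3=s_1$ and $\sum_i\omega_i=0$.
They define a manifold of dimension $2d-1$, which thus coincides with~$M$ near a regular point.
In Case~\ref{Case2}, the equations $p_1+p_2=-p_3$ and $\omega_1(p_1)+\omega_2(p_2)=-\omega_3(k_3)$ can be solved for $(p_1,p_2)$ because $v_1\ne v_2$.
In both cases the displayed invariants span an infinite-dimensional space, so they are not all classical.
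In Case~\ref{Case3}, a planar invariant is also an invariant in~$\R^d$.
Case~\ref{Case4} is checked in Section~\ref{sec:FourWaves}.

We turn to the direct assertion.
Freezing the value of~$\xi$ in~\eqref{eq:Classifying} gives the \emph{template-form equation} $\nabla f_i-\lambda\nabla\omega_i=\mu$,
whose constant coefficients are the same for all waves.
Let $F_i$ be the Hessian of~$f_i$. The differential of~\eqref{eq:Classifying} is
\begin{gather}\label{eq:Differential}
H_i\,\dd k_i=\dd\mu+v_i\,\dd\lambda,\quad H_i:=F_i-\lambda\Omega_i.
\end{gather}
The splitting is governed by the integers
\[
m:=\rank\dd\xi,\quad \varepsilon_i:=\rank(\dd k_i,\dd\xi)-d.
\]
Thus, $m$ is the number of independent template coefficients.
By~\eqref{eq:Differential}, $\dd\mu$ is a combination of $\dd k_i$ and $\dd\lambda$.
Hence $\varepsilon_i\in\{0,1\}$, and $\varepsilon_i=1$ means that $\lambda$ still varies when $k_i$ is frozen.
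We work near a point where $m\geqslant1$, the integers $m$ and~$\varepsilon_i$ are locally constant and all $\Omega_i$ are nonzero.
Such points form an open dense subset of $\{\dd\xi\ne0\}$. Neighborhoods are shrunk without further mention.

Consider the distribution $K:=\ker\dd\xi\subset TM$ and its projections $K_i:=\dd k_i(K)\subset\R^d$. We have
\begin{gather}\label{eq:Dimensions}
\dim K=(N-1)d-1-m,\quad \dim K_i=d+\varepsilon_i-m,\quad K_i\subset\ker H_i.
\end{gather}

\begin{lemma}\label{lem:Pencil}
If $\varepsilon_i=1$, then $\rank H_i=m-1$, $\ker H_i=K_i$, and every linear combination of $F_i$ and~$\Omega_i$ has rank at most $m-1$.
In particular, $m\geqslant2$. If moreover $m=2$, then $H_i$ is a nonzero multiple of~$\Omega_i$.
\end{lemma}

\begin{proof}
The map $(k_i,\lambda)\colon M\to\R^{d+1}$ is a submersion,
and $\xi$ is its composition with the map $(k,\lambda)\mapsto(\nabla f_i(k)-\lambda\nabla\omega_i(k),\lambda)$.
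Therefore, $\rank(F_i-\lambda\Omega_i)=m-1$ on an open set of pairs $(k,\lambda)$,
and \eqref{eq:Dimensions} gives $\ker H_i=K_i$.
For a fixed~$k$, the minors of order~$m$ of $aF_i+b\,\Omega_i$ are homogeneous polynomials in $(a,b)$ that vanish on an open set, and hence identically.
Since $\Omega_i\ne0$, we get $m\geqslant2$.
Finally, the sum of two nonproportional symmetric matrices of rank one has rank two.
\end{proof}

For a subbundle $W$ of the trivial bundle $M\times\R^d$, we denote
\[
D_W:=\big\{(\kappa_1,\dots,\kappa_N)\in W^N\mid\textstyle\sum_i\kappa_i=0\big\}.
\]
Note that $D_W\subset TM$ if and only if all the differences $v_i-v_j$ are orthogonal to~$W$.

\begin{lemma}\label{lem:Count}
Up to permutations of the waves, only the following branches are possible:
\[
\begin{array}{llll}
{\rm(A)}&N=3,&m=1,&\varepsilon_1=\varepsilon_2=\varepsilon_3=0;\\
{\rm(B)}&N=3,&m=2,&\varepsilon_1=\varepsilon_2=1;\\
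{\rm(C)}&N=3,&m=3,&\varepsilon_1=\varepsilon_2=\varepsilon_3=1;\\
{\rm(D)}&N=4,&m=2,&\varepsilon_1=\dots=\varepsilon_4=1.
\end{array}
\]
In the branches {\rm(A)}, {\rm(C)} and {\rm(D)}, all $K_i$ are equal to one bundle~$W$, and $K=D_W$.
\end{lemma}

\begin{proof}
The space $K$ lies in the kernel of the summation map $K_1\times\dots\times K_N\to\R^d$. Hence
\begin{gather}\label{eq:Chain}
\dim K\leqslant\sum_i\dim K_i-\dim\sum_iK_i\leqslant\sum_i\dim K_i-\max_i\dim K_i.
\end{gather}
After the substitution of~\eqref{eq:Dimensions}, the dimension~$d$ cancels, and we obtain
\begin{gather}\label{eq:MainInequality}
(N-2)m\leqslant1+\sum_i\varepsilon_i-\max_i\varepsilon_i.
\end{gather}
If all $\varepsilon_i$ vanish, then $N=3$ and $m=1$.
Otherwise $m\geqslant2$ by Lemma~\ref{lem:Pencil}, and the inequalities $(N-2)m\leqslant\sum_i\varepsilon_i\leqslant N$ leave only (B), (C) and~(D).
In the branches (A), (C) and~(D), the spaces $K_i$ have equal dimensions, and \eqref{eq:MainInequality} is an equality.
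Then both inequalities in~\eqref{eq:Chain} are equalities, which proves the last assertion.
\end{proof}

This already proves the theorem for $N\geqslant5$.
The remaining compatibility condition is that $K$, being tangent to the level sets of~$\xi$, is closed under the Lie bracket.
Let $N=3$ and $D_W\subset TM$. Then $D_W$ is spanned by the vector fields
\begin{gather}\label{eq:Fields}
X_1^\sigma=(0,\sigma,-\sigma),\quad X_2^\sigma=(-\sigma,0,\sigma),\quad X_3^\sigma=(\sigma,-\sigma,0),
\end{gather}
where $\sigma$ runs through the sections of~$W$. The field $X_i^\sigma$ leaves $k_i$ frozen.
It acts on $\R^d$-valued functions componentwise.

\begin{lemma}\label{lem:Closure}
Let $N=3$ and $D_W\subset TM$.
The distribution $D_W$ is involutive if and only if $X_i^\sigma\tau\in W$ for all~$i$ and all sections $\sigma$ and $\tau$ of~$W$.
In this case its leaves are open subsets of affine subspaces, and the space
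\[
\hat W:=\{(w,v_i\cdot w)\mid w\in W\}\subset\R^{d+1},
\]
which does not depend on~$i$, is constant on each leaf.
If in addition $\dim W=d-1$, then the process belongs to Case~\ref{Case1}.
\end{lemma}

\begin{proof}
The first component of $[X_1^\sigma,X_2^\tau]$ is $-X_1^\sigma\tau$. By cyclic symmetry, the condition is necessary.
It is sufficient because each component of a bracket of two fields~\eqref{eq:Fields} is a combination of such derivatives.
The condition says that $W$ is constant along the leaves.
Thus, each leaf has a constant tangent space and is affine.
Applying $X_1^\sigma$ to the identity $(v_2-v_1)\cdot\tau=0$, we get $\Omega_2(\sigma,\tau)=0$.
Hence the restriction of~$v_2$ to~$W$ is constant on each leaf, and so is~$\hat W$.

If $\dim W=d-1$, then the leaves are the level sets of a function~$s$ on~$M$ with $\dd s\ne0$.
The fields $X_i^\sigma$ span $\ker\dd k_i$, and thus $s=s_i(k_i)$ for each~$i$.
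We can write $W=n(s)^\perp$ and $v_i\cdot w=\gamma(s)\cdot w$ for $w\in W$.
The functions $n(s)\cdot k_i$ and $\omega_i-\gamma(s)\cdot k_i$ are constant on the leaves.
Denote them by $\alpha_i(s)$ and $\beta_i(s)$. Their sums over~$i$ vanish by~\eqref{eq:Resonance}.
The differentiation of $n(s_i)\cdot k=\alpha_i(s_i)$ gives $n=(\alpha_i'-n'\cdot k)\nabla s_i$, and hence $n'\cdot k\ne\alpha_i'$.
\end{proof}

In Appendix~\ref{sec:Details} we show that the branch (A) leads to Case~\ref{Case1}, (B) to Case~\ref{Case2},
(C) to Case~\ref{Case1} or Case~\ref{Case3}, and (D) to Case~\ref{Case4}. This completes the proof of Theorem~\ref{thm:Main}.

\section{Measurable invariants and equilibrium spectra}\label{sec:Measurable}

The invariants that arise in kinetic theory are not known in advance to be smooth.
By a \emph{measurable invariant} we mean a tuple of real Lebesgue measurable functions that satisfies~\eqref{eq:Invariant} almost everywhere on~$M$.
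No integrability is assumed.
Since preimages of null sets under submersions are null, we may identify functions that agree almost everywhere.

\begin{theorem}\label{thm:Measurable}
{\rm(i)} If $N\geqslant4$, then every measurable invariant on~$M$ is smooth.

{\rm(ii)} If $N=3$ and all three Hessians have rank at least three everywhere on~$M$, then every measurable invariant on~$M$ is classical.

{\rm(iii)} The conclusion of {\rm(ii)} also holds if $N=3$ and each $\omega_i$ is real-analytic,
has a Hessian of rank at least three at some point of $\pi_i(M)$ and is not affine on any open piece of a hyperplane.
\end{theorem}

We use an averaging argument that is standard for functional equations; cf.~\cite{jara05}.

\begin{lemma}\label{lem:Averaging}
Let $g_0,\dots,g_r$ be smooth maps from a manifold to~$\R^d$ such that each pair $(g_0,g_j)$, $j\geqslant1$, is a submersion at a point~$z$.
Let measurable functions $\phi_j$ satisfy $\phi_0\circ g_0=\sum_{j\geqslant1}\phi_j\circ g_j$ almost everywhere.
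Then $\phi_0$ is essentially bounded near $g_0(z)$.
If each $\phi_j$, $j\geqslant1$, is essentially bounded near $g_j(z)$, then $\phi_0$ is smooth near $g_0(z)$.
\end{lemma}

\begin{proof}
Choose coordinates $(k,u)$ near~$z$ with $g_0=k$, and a smooth probability density $\chi(u)$ with small support around $u(z)$.
The maps $g_j(k,\cdot)$ are submersions.
Hence for $k$ in a small ball they push the measure $\chi\,\dd u$ forward to measures $R_j(k,k')\,\dd k'$,
where $R_j$ is smooth and bounded and vanishes for $k'$ outside a fixed small compact neighborhood of $g_j(z)$.
For a sufficiently large~$C$, the probability that $|\phi_j(g_j(k,u))|>C$ is thus less than $1/r$ for all these~$k$ and all $j\geqslant1$.
By Fubini's theorem, $|\phi_0(k)|\leqslant rC$ for almost all~$k$ in the ball.
Under the last assumption of the lemma, integration with respect to~$u$ gives
$\phi_0(k)=\sum_j\int R_j(k,k')\phi_j(k')\,\dd k'$, which is smooth.
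\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Measurable}]
(i) By Lemma~\ref{lem:Conormal}, we can apply Lemma~\ref{lem:Averaging} to~\eqref{eq:Invariant} at any point of~$M$ with any $\pi_i$ as~$g_0$.
The first application shows that all $f_i$ are locally essentially bounded, and the second shows that they are smooth.

(ii) For three waves the pairs $(\pi_i,\pi_j)$ are not submersions, so we first iterate the equation.
The triples $(a,b,c)\in M^3$ with $\pi_2b=\pi_2a$ and $\pi_3c=\pi_3a$ form a manifold, whose three projections to~$M$ are submersions.
Almost everywhere on it,
\begin{gather}\label{eq:Iterated}
f_1(\pi_1a)=f_1(\pi_1b)+f_3(\pi_3b)+f_1(\pi_1c)+f_2(\pi_2c).
\end{gather}
Fix $a$, and let $\Lambda$ be the line through $v_2(a)$ and $v_3(a)$.
Along the fiber of~$\pi_2$ through~$a$, each of $k_1$ and~$k_3$ runs over a hypersurface.
Hence $v_1$ and $v_3$ have rank at least two on this fiber, and the preimages of~$\Lambda$ are closed and nowhere dense in it.
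Choose $b$ in the fiber with $v_1(b),v_3(b)\notin\Lambda$.

Let $\{j,l\}=\{1,3\}$. We claim that $(\pi_1a,\pi_jb)$ is a submersion at the chosen point.
Suppose that $\eta\cdot\dd k_1(a)+\eta'\cdot\dd k_j(b)=0$ there.
Then for some $\zeta\in\R^d$ we have $\eta\cdot\dd k_1+\zeta\cdot\dd k_2=0$ on $T_aM$ and $\eta'\cdot\dd k_j-\zeta\cdot\dd k_2=0$ on $T_bM$.
By Lemma~\ref{lem:Conormal}, there are numbers $t$ and~$t'$ with
\[
(\eta,\zeta)=t\,(v_1-v_3,\,v_2-v_3)\big|_a,\quad (\eta',-\zeta)=t'\,(v_j-v_l,\,v_2-v_l)\big|_b.
\]
Since $v_2(b)=v_2(a)$ and $v_l(b)\notin\Lambda$, the two expressions for~$\zeta$ force $t=t'=0$. This proves the claim.
We choose $c$ in the same way, interchanging the indices 2 and~3.

Thus, Lemma~\ref{lem:Averaging} applies to~\eqref{eq:Iterated} over every $a\in M$, and similarly with $f_2$ or $f_3$ on the left-hand side.
As in~(i), the invariant is smooth. It is classical by Corollary~\ref{cor:Rank}.

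(iii) Let $Z\subset M$ be the set where some Hessian has rank less than three. It is a proper analytic subset of~$M$.
By~(ii), the invariant has the form~\eqref{eq:Classical} on each component of $M\setminus Z$.
The coefficients $(\lambda,\mu,c_i)$ are determined by the germ of~$f_i$ at~$k_i$ because $\omega_i$ is not affine.
The set $Z$ has a locally finite stratification by submanifolds~\cite{bier88},
and the strata of codimension at least two do not disconnect~$M$.
Since $Z$ is null, it suffices to show that the coefficients agree on the two sides of a small piece~$S$ of a stratum of codimension one.

If a fiber of~$\pi_i$ is transversal to~$S$ somewhere, then the two sides contain points with the same~$k_i$, and hence they share $(\lambda,\mu,c_i)$.
If this happens for two indices, then all the coefficients agree.
Otherwise we may assume that the fibers of $\pi_2$ and~$\pi_3$ are everywhere tangent to~$S$.
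Then $\Sigma_2=\pi_2(S)$ and $\Sigma_3=\pi_3(S)$ are locally hypersurfaces.
The map $(\pi_2,\pi_3)$ is an embedding and $\dim S=2d-2$, so after shrinking we can identify $S$ with $\Sigma_2\times\Sigma_3$. Thus,
\[
\omega_1(-k_2-k_3)+\omega_2(k_2)+\omega_3(k_3)=0,\quad k_2\in\Sigma_2,\quad k_3\in\Sigma_3.
\]
The mixed derivative of this identity is $\Omega_1(T\Sigma_2,T\Sigma_3)=0$.
Hence $\rank\Omega_1\leqslant2$ on the set $-\Sigma_2-\Sigma_3$, which has no interior points by analyticity.
It follows that $T_{k_2}\Sigma_2=T_{k_3}\Sigma_3$ for all $k_2$ and~$k_3$, i.e., $\Sigma_2$ and $\Sigma_3$ are pieces of parallel hyperplanes.
The same mixed derivative now shows that $\omega_1$ is affine on a piece of a hyperplane, which is a contradiction.
\end{proof}

\begin{remark}
The condition on hyperplanes in~(iii) cannot be dropped.
For inertial waves, consider a triad in the plane $z=0$ whose wave vectors have distinct lengths. It is regular.
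On the nearby resonances, the equations $\sum_iz_i=\sum_iz_i/|k_i|=0$ imply $\mathop{\rm sgn}z_1=\pm\mathop{\rm sgn}z_2$ with a fixed sign.
This gives a local measurable invariant that is not classical.
Away from the plane $z=0$ and the axis $r=0$, part~(ii) applies to both laws of Remark~\ref{rem:Examples}.
\end{remark}

\begin{corollary}\label{cor:Global}
Let $\omega$ be real-analytic on a connected domain in~$\R^d$,
have a Hessian of rank at least three at some point and not be affine on any open piece of a hyperplane.
Denote by $\mathcal O$ the open set of wave vectors that take part in a regular decay~\eqref{eq:Decay}.
Let a measurable function~$f$ satisfy $f(k)=f(k_1)+f(k_2)$ for almost all regular decays.
Then on each component of~$\mathcal O$ we have $f=\lambda\omega+\mu\cdot k+c$ almost everywhere, with constant $\lambda$, $\mu$ and~$c$.
If $\mathcal O$ is connected, then $c=0$.
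If in addition $\omega$ and $f$ are periodic with respect to a lattice of full rank, then $f=\lambda\omega$ almost everywhere on~$\mathcal O$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:Measurable}(iii) gives the representation near each point of~$\mathcal O$.
Its coefficients are unique and therefore locally constant.
If they are the same throughout~$\mathcal O$, then the functional equation gives $c=2c$.
Periodicity implies that $\mu$ is orthogonal to the lattice.
\end{proof}

The entropy production of a positive spectrum $\mathcal N(k)$ of a three-wave kinetic equation is the integral of
$\big(1/\mathcal N(k)-1/\mathcal N(k_1)-1/\mathcal N(k_2)\big)^2$ over the decays,
with a weight that is positive wherever the interaction coefficient is nonzero \cite{spoh06a,zakh92}.
Suppose that this coefficient is nonzero for almost all decays, that $\omega$ is as in Corollary~\ref{cor:Global} and that $\mathcal O$ is connected.
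Then every finite positive measurable spectrum with zero entropy production
coincides almost everywhere on~$\mathcal O$ with a Rayleigh--Jeans spectrum $1/(\lambda\omega+\mu\cdot k)$.
For phonons we regard $\omega$ as a periodic function on~$\R^d$, which takes account of umklapp processes, and obtain $\mathcal N=1/(\lambda\omega)$.
A connectivity assumption is natural here since the wave vectors may split into regions that do not interact~\cite{rump21}.

\section{Conclusion}\label{sec:Conclusion}

We have shown that degeneracy of a dispersion law is a phenomenon of low Hessian rank.
A genuinely three- or higher-dimensional analytic law can be degenerate only for three-wave processes,
and only if its graph is ruled by planes of codimension one in the graph.
The reason is the inequality~\eqref{eq:MainInequality} for the number of independent template coefficients, which does not involve the space dimension.
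The argument is local and uses neither trivial scatterings nor the long-wave limit.
This is why it applies equally to decays, to processes like $3\leftrightarrow1$ and to interactions of different branches.

What remains of the Zakharov--Schulman problem for regular resonances of dispersive waves is the planar three-wave case.
In view of Remark~\ref{rem:Planar}, the main question there is whether a planar process can have exactly one independent additional local invariant.
We were not able to decide this.
It would also be useful to have a quantitative version of Theorem~\ref{thm:Measurable}
in the form of a coercivity estimate for linearized three-wave collision operators.

\appendix

\section{Integration of the branches}\label{sec:Details}

We keep the notation and the genericity assumptions of Section~\ref{sec:Proof}.

\subsection{Three waves and one independent coefficient}

In the branch (A), the distribution $K=D_W$ is involutive, and $\dim W=d-1$ by~\eqref{eq:Dimensions}.
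Lemma~\ref{lem:Closure} gives Case~\ref{Case1}.

\subsection{Three waves and two independent coefficients}

In the branch (B), Lemma~\ref{lem:Pencil} shows that for $i=1,2$ the matrix $H_i$ has rank one and is a nonzero multiple of~$\Omega_i$.
Write $H_i\,\dd k_i=n_i\theta_i$ with a nonzero vector $n_i$ and a nonzero scalar one-form $\theta_i$ on~$M$.
The equations~\eqref{eq:Differential} give
\begin{gather}\label{eq:BranchB}
(v_1-v_2)\,\dd\lambda=n_1\theta_1-n_2\theta_2,\quad \dd\mu=n_1\theta_1-v_1\,\dd\lambda.
\end{gather}
Thus, the components of $\dd\xi$ are combinations of $\theta_1$ and~$\theta_2$, and these two forms are independent since $m=2$.
The first equation in~\eqref{eq:BranchB} then shows that both $n_1$ and~$n_2$ are parallel to $v_1-v_2$.

The differential $\dd v_i=\Omega_i\,\dd k_i$ is a nonzero multiple of $n_i\theta_i$.
Hence $v_i=V_i(t_i)$, where $V_i$ is a regular curve with tangent direction~$n_i$, and $t_i$ is a function on~$M$ with $\dd t_i$ proportional to~$\theta_i$.
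The vectors $V_1'(t_1)$ and $V_2'(t_2)$ are parallel, whereas $t_1$ and~$t_2$ are independent.
Therefore, both vectors have one fixed direction~$n$.
The difference $v_1-v_2$ has the same direction, so $v_1$ and $v_2$ stay on a fixed line $\gamma+\R n$.
In other words, $\omega_1-\gamma\cdot k$ and $\omega_2-\gamma\cdot k$ depend only on $p=n\cdot k$. This is Case~\ref{Case2}.

\subsection{Three waves and three independent coefficients}

In the branch (C), we have $\rank H_i=2$ and $\ker H_i=W$ for all~$i$, $\dim W=d-2$ and $K=D_W$.
After removing a closed nowhere dense set, we can assume that the points $v_1$, $v_2$ and~$v_3$ are collinear either nowhere or everywhere.

\medskip\par\noindent{\bf Noncollinear velocities.}
We prove that the space $\hat W$ of Lemma~\ref{lem:Closure} is constant.
For $\hat w=(w,v_i\cdot w)\in\hat W$, the equation~\eqref{eq:Differential} gives $\hat w\cdot\dd\xi=H_i(w,\dd k_i)=0$.
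By comparison of dimensions,
\begin{gather}\label{eq:Annihilator}
\hat W=\big(\dd\xi(TM)\big)^\perp.
\end{gather}
Put $x_i:=(k_i,\omega_i(k_i))\in\R^{d+1}$ and define bilinear forms on~$TM$ by
\[
G_i(X,X'):=\dd x_i(X)\cdot\dd\xi(X')=H_i\big(\dd k_i(X),\dd k_i(X')\big).
\]
Each $G_i$ is symmetric of rank two, and its kernel contains $K$ and $\ker\dd k_i$.
Since $\sum_ix_i=0$, we also have $G_1+G_2+G_3=0$.

Fix a point $a\in M$.
As $\varepsilon_i=1$, there are vectors $e_i\in T_aM$ with $\dd k_i(e_i)=0$ and $\dd\lambda(e_i)=1$.
Their images $\dd\xi(e_i)=(-v_i,1)$ are linearly independent by noncollinearity.
Hence $e_1$, $e_2$ and~$e_3$ span a complement of~$K$.
Let $Y$ be a three-dimensional submanifold of~$M$ through~$a$ that is tangent to this complement.
For $\{i,j,l\}=\{1,2,3\}$, we have $G_i(e_i,\cdot)=0$ and $G_i(e_j,e_l)=-G_j(e_j,e_l)-G_l(e_j,e_l)=0$.
Therefore, the restrictions of the forms to $T_aY$ have the matrices
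\[
G_1={\rm diag}(0,g_2,-g_3),\quad G_2={\rm diag}(-g_1,0,g_3),\quad G_3={\rm diag}(g_1,-g_2,0),
\]
and $g_1g_2g_3\ne0$ because their ranks are equal to two.

Take any section $\hat w$ of~$\hat W$ over~$Y$, and set $B(X,X'):=\dd\hat w(X)\cdot\dd\xi(X')$ on $T_aY$.
For small~$t$ and $j\ne i$, replace $x_i$ by $x_i+t\hat w$ and $x_j$ by $x_j-t\hat w$.
By Lemma~\ref{lem:Closure}, this moves each point of~$Y$ inside its leaf of~$K$.
We thus obtain a map from $Y$ to~$M$ that does not change~$\xi$.
The pullback of $G_i$ under this map is $G_i+tB$.
Consequently, $B$ is symmetric, and
\[
\det(G_i+tB)=0\quad\mbox{for all small $t$},\quad i=1,2,3.
\]
The coefficients of~$t$ in these three identities give $B_{11}=B_{22}=B_{33}=0$.
Then the coefficients of $t^2$ and~$t^3$ give
\[
g_2B_{13}^2=g_3B_{12}^2,\quad g_3B_{12}^2=g_1B_{23}^2,\quad B_{12}B_{13}B_{23}=0.
\]
It follows that $B=0$, which means by~\eqref{eq:Annihilator} that $\dd\hat w(T_aY)\subset\hat W$.
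Thus, the derivative of~$\hat W$ at~$a$ vanishes along~$Y$. It vanishes along~$K$ by Lemma~\ref{lem:Closure}.
Since $a$ is arbitrary, $\hat W$ is constant.

Hence $W$ is a fixed subspace of codimension two, and $v_i\cdot w=\gamma\cdot w$ for all $w\in W$ with a constant~$\gamma$.
The derivative $\nabla f_i\cdot w=\hat w\cdot\xi$ is independent of~$i$, and it is constant by~\eqref{eq:Annihilator}.
After the subtraction of one linear function from all~$\omega_i$ and of another from all~$f_i$,
both tuples depend only on $p\in\R^d/W$. This is Case~\ref{Case3}.

\medskip\par\noindent{\bf Collinear velocities.}
Write
\[
v_2-v_3=\rho_1n,\quad v_3-v_1=\rho_2n,\quad v_1-v_2=\rho_3n,
\]
where $n$ is a unit vector depending on the point of~$M$, and $\rho_1\rho_2\rho_3\ne0$.
Let $\Theta:=n^\perp$. Then $D_\Theta\subset TM$, and we use the fields~\eqref{eq:Fields} with sections $\sigma$ and~$\tau$ of~$\Theta$.

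Evaluating~\eqref{eq:Differential} on $X_1^\sigma$ and subtracting the first equation from the other two, we get
\[
H_2\sigma=-\rho_3(X_1^\sigma\lambda)\,n,\quad H_3\sigma=-\rho_2(X_1^\sigma\lambda)\,n.
\]
These equations and their cyclic permutations show that there is a linear form $b$ on~$\Theta$ with
\begin{gather}\label{eq:FormB}
\rho_iH_i\sigma=b(\sigma)\,n,\quad i=1,2,3,\qquad X_1^\sigma\lambda=-\frac{b(\sigma)}{\rho_2\rho_3}.
\end{gather}
The form $b$ is nonzero since $\rank H_i=2$.
Next, we apply $X_1^\sigma$ to the identities $(v_2-v_1)\cdot\tau=0$ and $(v_3-v_1)\cdot\tau=0$, which gives
\[
\Omega_2(\sigma,\tau)=\rho_3\,n\cdot X_1^\sigma\tau,\quad \Omega_3(\sigma,\tau)=\rho_2\,n\cdot X_1^\sigma\tau.
\]
In the same way, there is a symmetric bilinear form $E$ on~$\Theta$ with
\begin{gather}\label{eq:FormE}
\rho_i\Omega_i(\sigma,\tau)=E(\sigma,\tau),\quad n\cdot X_i^\sigma\tau=\frac{\rho_iE(\sigma,\tau)}{\rho_1\rho_2\rho_3},\quad i=1,2,3.
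\end{gather}
By~\eqref{eq:FormB}, $H_1(\sigma,\sigma)=0$ identically.
We differentiate this identity along $X_1^\sigma$, which leaves $F_1$ and $\Omega_1$ frozen, and use \eqref{eq:FormB} and~\eqref{eq:FormE}:
\[
0=-(X_1^\sigma\lambda)\,\Omega_1(\sigma,\sigma)+2H_1(\sigma,X_1^\sigma\sigma)=\frac{3\,b(\sigma)E(\sigma,\sigma)}{\rho_1\rho_2\rho_3}.
\]
At each point, this is a product of polynomials in $\sigma\in\Theta$, and $b\ne0$. Hence $E=0$.
By~\eqref{eq:FormE}, all the derivatives $X_i^\sigma\tau$ belong to~$\Theta$.
Lemma~\ref{lem:Closure} applied to the hyperplane bundle~$\Theta$ gives Case~\ref{Case1}.

\subsection{Four waves}\label{sec:FourWaves}

In the branch (D), Lemmas~\ref{lem:Pencil} and~\ref{lem:Count} show that the hyperplane $W$ equals $\ker\Omega_i(k_i)$ for each~$i$, and that $F_iW=0$.
The vectors $k_1$ and~$k_2$ vary independently on~$M$ by Lemma~\ref{lem:Conormal}, and thus $W$ is constant.
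For $w\in W$, the derivatives $v_i\cdot w$ and $\nabla f_i\cdot w$ are therefore constant.
They do not depend on~$i$ in view of the inclusion $D_W\subset TM$ and the equation~\eqref{eq:Classifying}.
Subtracting linear functions as above, we can assume that $d=1$ and $k_i=p_i$.

The rest is a classical argument for the converse of Abel's theorem, going back to Darboux (see \cite{grif76,pere15}), which we include for completeness.
Now $(\mu,\lambda)$ are coordinates on~$M$, the $H_i$ are nonzero scalars, and $\dd p_i=(\dd\mu+v_i\,\dd\lambda)/H_i$.
The equations $\sum_i\dd p_i=\sum_iv_i\,\dd p_i=0$ mean that $\sum_iv_i^j/H_i=0$ for $j=0,1,2$. Hence
\[
\sum_{i=1}^4\frac1{H_i(v-v_i)}=\frac1{Q(v,\mu,\lambda)},\qquad \sum_{i=1}^4\frac{\dd p_i}{v-v_i}=\frac{\dd\mu+v\,\dd\lambda}{Q(v,\mu,\lambda)},
\]
where $Q$ is a polynomial of degree four in the auxiliary variable~$v$ with the roots~$v_i$, and $Q_v(v_i)=H_i$.
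For each fixed~$v$, the second sum is a closed form because $v_i$ is a function of~$p_i$.
This gives $Q_\lambda=vQ_\mu$.
Then $\p_\lambda^jQ=v^j\p_\mu^jQ$, so the degree of $\p_\mu^jQ$ in~$v$ is at most $4-j$, and all fifth derivatives of~$Q$ with respect to $(\mu,\lambda)$ vanish.
Taylor's formula at a point $(\mu_0,\lambda_0)$ shows that $Q=-P(v,\lambda v+\mu)$, where
\[
P(v,w):=-\sum_{j=0}^4\frac1{j!}\,\p_\mu^jQ(v,\mu_0,\lambda_0)\,(w-\lambda_0v-\mu_0)^j
\]
is a polynomial of degree four.
The points $(v_i,w_i)$ with $w_i:=f_i'(p_i)=\lambda v_i+\mu$ lie on the curve $P=0$.
The differentiation of $Q(v_i,\mu,\lambda)=0$ yields
\begin{gather}\label{eq:Abel}
Q_v(v_i)\,\dd v_i=P_w(v_i,w_i)\,(\dd\mu+v_i\,\dd\lambda),
\end{gather}
i.e., $\dd v_i=P_w\,\dd p_i$. Thus, $P_w=\Omega_i\ne0$, and we arrive at Case~\ref{Case4}.

Conversely, take $P$ as in Case~\ref{Case4}, and let $v_i(\mu,\lambda)$ be the roots of $Q:=-P(v,\lambda v+\mu)$.
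The equation~\eqref{eq:Abel} gives $\dd p_i=(\dd\mu+v_i\,\dd\lambda)/Q_v(v_i)$.
By the Lagrange identities $\sum_iv_i^j/Q_v(v_i)=0$, $j=0,1,2$, the sums $\sum_ip_i$, $\sum_i\omega_i$ and $\sum_if_i$ are constant,
and they vanish for a suitable choice of the integration constants.
The invariant~$f$ is additional since its coefficients $(\mu,\lambda)$ in~\eqref{eq:Classifying} are not constant.

\end{document}
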